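# Exact Incompleteness for Differentially-Defined Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least upper bound principle axiomatizes the real field. Given Schanuel's conjecture, the same principle together with $\exp'=\exp$ axiomatizes the real exponential field. This article proves unconditionally that the corresponding axioms are *incomplete* for the bounded theory of $\mathbb R$ with all differentially-defined functions. An explicit true equation without variables is false in an o-minimal field that solves every rational polynomial initial value problem, in real and complex time. Adding all true sentences about differential equations of bounded dimension does not restore completeness.

## 1 Introduction

By Tarski's theorem [21], every true sentence of real arithmetic follows from the ordered field axioms and *definable completeness*: each nonempty bounded definable set has a supremum. Berarducci and Gallinaro [2] showed that, under Schanuel's conjecture, adding the initial value problem (IVP) of $\exp$ gives a complete axiomatization of the exponential field, restricted or unrestricted.

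Platzer and Qian [17] study the much larger structure $\mathbb R_D$, which expands $\mathbb R$ by all *differentially-defined functions*. These are the coordinates of solutions of rational polynomial IVPs with provable global existence. They axiomatize its bounded theory *approximately*, and exactly for $>$-*pure* sentences, whose normal form uses only strict inequalities. It is natural to ask whether the approximation can be removed as it was for $\exp$. Do definable completeness and the defining IVPs prove every true bounded sentence?

They do not. For even $m\ge2$, let
$$I(x)=\int_0^1 e^{xs-s^{m+1}/(m+1)}\,ds .$$
Differentiation under the integral sign gives $I^{(m)}=xI+1-e^{x-1/(m+1)}$. Consider the linear system
$$f^{(m)}=xf+p+q,\qquad p'=0,\qquad q'=q. \tag{1}$$
Let $a_0,\dots,a_{m+1}$ be the $f$-coordinates of its solutions whose initial vectors $(f,\dots,f^{(m-1)},p,q)(0)$ are the unit vectors. Put
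$$w=\big(I(0),\dots,I^{(m-1)}(0),\,1,\,-e^{-1/(m+1)}\big).$$
By uniqueness of solutions, the following equation is true:
$$\psi_m:\qquad I(1)=\sum_{k=0}^{m+1}w_k\,a_k(1).$$
Each number in $\psi_m$ is the value at $1$ of a solution of a rational linear IVP with coefficients polynomial in time. Global existence is provable for these [20], so $\psi_m$ is a variable-free sentence about $\mathbb R_D$.

Let $\mathsf{DC}$ consist of the ordered field axioms, definable completeness, and the defining IVPs of all solutions restricted to compact domains, with complex time allowed (Section 3.1). Call an IVP *triangular* if each equation has the form $y_j'=\alpha_j y_j+\beta_j$, with $\alpha_j,\beta_j$ polynomials in $y_1,\dots,y_{j-1}$. The integrals and the exponential in $\psi_m$ come from triangular IVPs.

The results are as follows.

**Theorem 1.1 (Exact incompleteness).** *For every even $m\ge2$, there is an o-minimal model of $\mathsf{DC}$ in which:*

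1. *$\psi_m$ is false;*
2. *every true sentence that involves only triangular IVPs and IVPs of dimension less than $m/2$ holds;*
3. *every true bounded $>$-pure sentence holds.*

**Corollary 1.2.** *For every $n$, some true variable-free equation of $\mathbb R_D$ is unprovable from $\mathsf{DC}$ together with all true sentences about IVPs of dimension at most $n$, all true bounded $>$-pure sentences, and all sentences valid in every o-minimal field. In particular, no finite sound extension of $\mathsf{DC}$ is complete for the bounded theory of $\mathbb R_D$.*

**Corollary 1.3.** *$\mathsf{DC}$ has continuum many o-minimal completions that pairwise disagree on variable-free sentences and have no Archimedean model.*

The model changes the solutions of (1) by an infinitesimal amount on the points infinitely close to $1$. The difficulty is that *every* other IVP must be changed consistently. A single violated functional equation could define that set of points, which has no supremum. The proof avoids classifying such equations by a commutator argument in a simple Lie algebra.

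## 2 Related Works

***Approximate and exact axiomatization.*** Approximate decidability is due to Gao, Avigad and Clarke [9], and approximate axiomatization to [17]. Differential dynamic logic (dL) is also complete for semialgebraic invariants [19] and for robust safety [18].

For exact truth, Macintyre and Wilkie [15] proved the exponential field decidable under Schanuel's conjecture. The axiomatization in [2], the closest earlier work, conditionally answers a question considered in [3]. An unrefereed proof of Schanuel's conjecture was announced by OpenAI in December 2026 (see [8]). It is not used here. Miller [16] reduces decidability for restricted analytic functions to an approximation oracle and an identity oracle.

***Nonstandard o-minimal structures.*** Lipshitz and Robinson [14] constructed o-minimal expansions of Puiseux series fields. Hrushovski and Peterzil [10] used them to find a sentence with an o-minimal model but no real model. Theorem 1.1 yields such a sentence about nonsingular linear ODEs, in a structure that also solves all other polynomial IVPs. Changing a solution by a locally constant function is familiar from $p$-adic integration [5].

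***Functional transcendence.*** The use of differentials follows Ax [1], and the use of derivations to study definability follows Wilkie [23]. Lemma 5.3 is the classical Goursat–Kolchin argument [13]. The algebraic part of Lemma 5.4 is a special case of the Ax–Schanuel theory in [4], and is proved directly.

## 3 Preliminaries

### 3.1 Syntax and axioms

A *chart* $y$ is an IVP $y'=p(y)$, $y(0)=X$ with rational polynomial data, together with a rectangle
$$B=\{t\in\mathbb C:|\mathrm{Re}\,t|\le a,\ |\mathrm{Im}\,t|\le b\},\qquad a,b\in\mathbb Q^+,$$
near which the solution is holomorphic. The language $\mathcal L$ extends that of ordered rings by symbols for the real and imaginary parts of the coordinates of every chart. The axioms of $\mathsf{DC}$ are:

- the ordered field axioms;
- for each chart: $y(0)=X$, $y$ is complex differentiable on $B$ with $y'=p(y)$, and $y=0$ outside $B$;
- definable completeness for all $\mathcal L$-formulas with parameters.

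Each differentially-defined function, restricted to a compact interval, is a coordinate of a chart up to a rational time shift. A bounded sentence evaluates its functions only on compact intervals, so it can be read as an $\mathcal L$-sentence. The choice of rectangles will not matter in the models below.

A structure is *o-minimal* if every definable subset of the line is a finite union of points and intervals. This implies definable completeness.

### 3.2 Puiseux series

Let $K$ be the field of convergent real Puiseux series in a positive infinitesimal $\eta$. The field $\mathbb K=K(i)$ is algebraically closed. Write $\operatorname{val}$ for the order in $\eta$, and $\operatorname{st}$ for the standard part of a finite element.

Let $M\subset N$ be the fields of formal Puiseux series in $\varepsilon$ with coefficients in $\mathbb R$ and in $K$, respectively. Here $\varepsilon>0$ is smaller than every positive element of $K$. Let $T_{\rm an}$ be the o-minimal theory of $\mathbb R$ with all restricted analytic functions.

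**Fact 3.1.**

(a) [7] *With analytic functions evaluated by Taylor expansion, $\mathbb R\prec M\prec N$ are models of $T_{\rm an}$.*

(b) [6] *After naming all $T_{\rm an}$-definable functions, quantifier elimination holds for pairs $(R,\mathcal O)$, where $R\models T_{\rm an}$ and $\mathcal O\ne R$ is the convex hull of an elementary substructure.*

For a field $F\supseteq\mathbb C$, let $\Omega_F$ be its space of Kähler differentials over $\mathbb C$. The $\mathbb C$-derivations of $F$ are the $F$-linear functionals on $\Omega_F$. Field embeddings induce injections on differentials. Elements are algebraically independent exactly when their differentials are linearly independent.

### 3.3 The Airy equation

Fix an even $m\ge 2$. Write $f^{(m)}=xf$ as $Y'=A(x)Y$ with $Y(0)=\mathrm{Id}$, where row $k$ holds the $k$-th derivatives, $0\le k<m$. The alternating form $\sum_k(-1)^kf^{(k)}g^{(m-1-k)}$ is constant on solutions. So $Y$ takes values in a symplectic group, with Lie algebra $\mathfrak s\cong\mathfrak{sp}_m(\mathbb C)$.

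The algebra $\mathfrak s$ is simple and acts irreducibly on $\mathbb C^m$. Its automorphisms are inner. Its solvable subalgebras have codimension at least $m^2/4$, the number of positive roots [11].

**Fact 3.2.**

(a) [12, §4.2] *The differential Galois group is $\mathrm{Sp}_m$. Thus $\mathbb C(x,Y)$ has transcendence degree $\dim\mathfrak s$ over $\mathbb C(x)$.*

(b) [22] *In each sufficiently narrow sector at infinity, $Y=\Lambda F e^{Q}C$. Here $C$ is constant and invertible, $F$ tends to an invertible matrix, and*
$$\Lambda=\operatorname{diag}\big(x^{(2k-m+1)/(2m)}\big),\qquad Q=\tfrac m{m+1}\,x^{(m+1)/m}\operatorname{diag}\big(e^{2\pi ik/m}\big).$$

## 4 $\varepsilon$-perturbations

This section builds an o-minimal model of $\mathsf{DC}$ from a suitable derivation of $\mathbb K$.

For a chart $y$ of dimension $n$, let $\Phi(t,c)$ be the solution with initial value $X+c$, expanded as a power series in $c=(c_1,\dots,c_n)$. Put $\Psi=\partial_c\Phi$. Let $L_y$ be the field generated over $\mathbb C$ by $t$ and the coefficients of $\Phi$. With $d$ acting coefficientwise, define
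$$\omega_y=\Psi^{-1}\big(d\Phi-p(\Phi)\,dt\big).$$
Its coefficients span a $\mathbb C$-subspace $H_y\subseteq\Omega_{L_y}$.

An *argument* of $y$ is a finite $u\in\mathbb K\setminus\mathbb C$ with $\operatorname{st}u\in B$. Evaluation at $u$ embeds $L_y$ in $\mathbb K$. Write $L_{y,u}$, $\omega_{y,u}$ and $H_{y,u}$ for the images. Let $H\subseteq\Omega_{\mathbb K}$ be the sum of all $H_{y,u}$.

**Definition 4.1 (Symmetries).** A *symmetry* is a $\mathbb C$-derivation $D$ of $\mathbb K$ with $\omega(D)\in\mathbb C$ for all $\omega\in H$. Equivalently, for every chart and argument there is $v_{y,u}(D)\in\mathbb C[[c]]^n$ with
$$D\,\Phi(u,c)=\partial_t\Phi(u,c)\,Du+\Psi(u,c)\,v_{y,u}(D). \tag{2}$$
The series $v_{y,u}(D)$ is regarded as a formal vector field in $c$. The space of symmetries is denoted $\mathfrak g$.

**Lemma 4.2.**

(a) *Every $\mathbb C$-linear functional on $H$ is induced by a symmetry.*

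(b) *$\mathfrak g$ is a Lie algebra, and $v_{y,u}([D_1,D_2])=-[v_{y,u}(D_1),v_{y,u}(D_2)]$.*

*Proof.* (a) Let $\partial=d/d\eta$, whose constants are $\mathbb C$. It acts on $\Omega_{\mathbb K}$ by $\partial(a\,db)=\partial a\,db+a\,d\partial b$. At $t=u$, both $d\Phi-p(\Phi)\,du$ and $\Psi$ satisfy
$$\partial Z=(\partial u)\,p'(\Phi)\,Z,$$
where $p'$ is the Jacobian of $p$. Hence $\partial$ vanishes on $H$.

Take a shortest $\mathbb K$-linear relation among given elements of $H$, scaled so that one coefficient is $1$. Applying $\partial$ shows that all its coefficients are constant. Thus a $\mathbb C$-basis of $H$ is $\mathbb K$-independent, and any functional on $H$ extends to a derivation.

(b) Write $V_j=v_{y,u}(D_j)\cdot\partial_c$. These operators commute with $D_1$ and $D_2$, because their coefficients lie in $\mathbb C$. Applying (2) twice gives
$$[D_1,D_2]\Phi=\partial_t\Phi\,[D_1,D_2]u+[V_2,V_1]\Phi.\qquad\square$$

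**Definition 4.3 (Sparse symmetries).** A symmetry is *sparse* if, for every chart $y$, the field $v_{y,u}$ depends only on $b=\operatorname{st}u$ and vanishes for all but finitely many $b\in B$. It is then written $v_{y,b}$. A symmetry is *real* if it preserves $K$.

Complex conjugation preserves sparseness, since $\Phi$ is real on the real axis and $B$ is symmetric. So every sparse symmetry is $D'+iD''$ with $D',D''$ real and sparse.

For a formal vector field $v$, the formal flow $e^{\varepsilon v}(c)=\sum_j\varepsilon^j(v\cdot\partial_c)^jc/j!$ permutes $(\varepsilon\mathbb C[[\varepsilon]])^n$. Its inverse is $e^{-\varepsilon v}$.

**Definition 4.4 ($\varepsilon$-perturbation).** Let $D$ be real and sparse. For each chart put
$$c_*=e^{\varepsilon v_{y,0}}(0),\qquad c_b=e^{-\varepsilon v_{y,b}}(c_*).$$
The structure $M_D$ is the ordered field $M$, with $y$ interpreted on $B$ by
$$y^D(t)=\Phi(t,c_{\operatorname{st}t}).$$

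Thus $c_0=0$, and $c_b=c_*$ for all but finitely many $b$. The value $y^D(t)$ does not depend on the rectangle, and it is real for real $t$. At a standard point $b$,
$$y^D(b)=y(b)+\varepsilon\,\Psi(b,0)\big(v_{y,0}(0)-v_{y,b}(0)\big)+O(\varepsilon^2). \tag{3}$$

Let $D$ act on $N$ coefficientwise and put $\sigma=\sum_j\varepsilon^jD^j/j!$. This is a field automorphism of $N$ that fixes $M$. It preserves leading terms, and therefore the order. Extend it to $N(i)$ by $\sigma i=i$.

**Lemma 4.5.** *Let $u$ be an argument of $y$, let $\nu\in N(i)$ have positive order in $\varepsilon$, and let $c\in(\varepsilon\mathbb C[[\varepsilon]])^n$. Then*
$$\sigma\,\Phi(u+\nu,c)=\Phi\big(\sigma(u+\nu),\,e^{\varepsilon v_{y,u}}(c)\big).$$

*Proof.* See Appendix A. $\square$

**Theorem 4.6 (Perturbations are o-minimal).** *If $D$ is real and sparse, then $M_D$ is an o-minimal model of $\mathsf{DC}$. It satisfies every true bounded $>$-pure sentence.*

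*Proof.* Locally, $y^D$ agrees with a $T_{\rm an}$-definable solution, and $c_0=0$. So the IVP axioms hold.

For the last claim, note that $\operatorname{st}y^D(t)=y(\operatorname{st}t)$. Normalize quantifiers to range over $[0,1]$, as in [17]. Induction on a $>$-pure formula $\varphi$ then shows that $\mathbb R_D\models\varphi(\operatorname{st}a)$ implies $M_D\models\varphi(a)$.

It remains to prove o-minimality.

*Two isomorphic extensions.* Let $\mathcal O$ be the convex hull of $\mathbb R$ in $M$. Each $y^D$ has finitely many cases, so it is definable with parameters in $(M,\mathcal O)$.

Let $\mathcal O_1$ and $\mathcal O_2$ be the convex hulls of $\mathbb R$ and of $K$ in $N$. Both meet $M$ in $\mathcal O$. By Fact 3.1, both pairs $(N,\mathcal O_j)$ are elementary extensions of $(M,\mathcal O)$. The definitions of the $y^D$ therefore give two $\mathcal L$-structures $N_1,N_2$ on $N$.

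Write a point of $B$ over $N$ as $t=u+\nu$, with $u\in\mathbb K$ and $\nu$ of positive order in $\varepsilon$. Put $b=\operatorname{st}u$.

- In $N_1$, the value of $y$ at $t$ is $\Phi(t,c_b)$.
- In $N_2$, it is $\Phi(t,c_b)$ if $u=b$, and $\Phi(t,c_*)$ otherwise.

If $u=b$, then $\sigma\Phi(t,c_b)=\Phi(\sigma t,c_b)$, because the Taylor coefficients at $b$ lie in $\mathbb C$. Otherwise Lemma 4.5 gives $\sigma\Phi(t,c_b)=\Phi(\sigma t,c_*)$. Hence $\sigma:N_1\to N_2$ is an isomorphism over $M$.

*No new cut is definable.* Suppose $S\subseteq M$ is definable in $M_D$ and is not a finite union of points and intervals. By Fact 3.1(b), $S$ is a Boolean combination of points, intervals, and sets $\{x:f(x)\in\mathcal O\}$ with $f$ definable in $T_{\rm an}$ over $M$.

Each such $f$ is piecewise continuous, and constant or strictly monotone on each piece. So $S$ has finitely many boundary cuts. One of them is not given by a point of $M$, and some $\pm f$ maps it to the upper edge of $\mathcal O$. Invert this function near the cut, and replace $S$ by its complement if necessary. This gives $a\in\mathcal O$, an element $a'>\mathcal O$ of $M$, and a continuous strictly monotone function $g$, definable in $T_{\rm an}$ over $M$, with
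$$g(x)\in S\iff x\in\mathcal O\qquad(a<x<a').$$
The same equivalence holds for the sets $S_j$ that the formula for $S$ defines in $N_j$, with $\mathcal O_j$ in place of $\mathcal O$.

Let $z=g(1/\eta)$. Since $1/\eta\notin\mathcal O_1$, we have $z\notin S_1$. Therefore $\sigma z\notin S_2$.

As $g$ is injective, $z\notin M$. Hence $z=\mu+\kappa(\eta)\varepsilon^q+\cdots$, with $\mu\in M$ and $\kappa\in K\setminus\mathbb R$. The series $\sigma z$ begins with the same terms.

The substitutions $\eta\mapsto2\eta$ and $\eta\mapsto\eta/2$ are $T_{\rm an}$-automorphisms of $N$ over $M$. They move $\kappa$ in opposite directions, as its first nonconstant term shows. So $\sigma z$ lies between $g(1/(2\eta))$ and $g(2/\eta)$. Since $[1/(2\eta),2/\eta]\subseteq\mathcal O_2$, it follows that $\sigma z\in S_2$. This is a contradiction. $\square$

## 5 Existence of perturbations

This section constructs a sparse symmetry that falsifies $\psi_m$.

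### 5.1 Independence of Airy functions

Let $\widetilde Y$ be the fundamental matrix of (1) with $\widetilde Y(0)=\mathrm{Id}$. It is block upper triangular, with diagonal blocks $Y$ and $\operatorname{diag}(1,e^x)$. For finite $u\in\mathbb K\setminus\mathbb C$, put
$$\widetilde\theta_u=\widetilde Y(u)^{-1}\big(d\widetilde Y(u)-\widetilde Y'(u)\,du\big).$$
Define $\theta_u$ in the same way from $Y$. It is the upper left block of $\widetilde\theta_u$.

Each column of $\widetilde Y$, together with the clock $x$, forms a chart $y$. The corresponding column of $\widetilde\theta_u$ is $\omega_{y,u}$ at $c=0$, with the vanishing clock entry omitted. So the entries of $\theta_u$ and $\widetilde\theta_u$ span subspaces $\Theta_u\subseteq\widetilde\Theta_u\subseteq H$.

The computation in Lemma 4.2(b) shows that $\widetilde\pi_u(D)=\widetilde\theta_u(D)$ and $\pi_u(D)=\theta_u(D)$ are Lie algebra homomorphisms, and $\pi_u$ takes values in $\mathfrak s$. Fact 3.2(a) gives $\dim\Theta_u=\dim\mathfrak s$. Hence $\pi_u:\mathfrak g\to\mathfrak s$ is onto by Lemma 4.2(a).

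**Lemma 5.1.** *Let $\mathbb C\subseteq F\subseteq\mathbb K$ be a field. Suppose $u\in\mathbb K$ and $Z\in\mathrm{GL}_m(\mathbb K)$ satisfy $dZ=A(u)Z\,du$ modulo differentials of elements of $F$. Then $u$ and $Z$ are algebraic over $F$.*

*Proof.* The equation shows that $Z$ is algebraic over $F(u)$. If $u$ were transcendental over $F$, the first row of $Z$ would contain a nonzero algebraic solution of $f^{(m)}=uf$ for the derivation $d/du$. This is impossible, since the two sides have different orders at infinity. $\square$

**Lemma 5.2 (Rigidity).** *Let $u_1,u_2\in\mathbb K\setminus\mathbb C$ be finite, and let $C\in\mathrm{GL}_m(\mathbb C)$. If $u_1$ and $Y(u_1)\,C\,Y(u_2)^{-1}$ are algebraic over $\mathbb C(u_2)$, then $u_1^{m+1}=u_2^{m+1}$.*

*Proof.* See Appendix A. $\square$

**Lemma 5.3.** *If $\pi_u$ is nonzero on each of finitely many ideals of $\mathfrak g$, then it maps their intersection onto $\mathfrak s$.*

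*Proof.* By simplicity, each ideal maps onto $\mathfrak s$. Now use $[\mathfrak a,\mathfrak b]\subseteq\mathfrak a\cap\mathfrak b$ and $[\mathfrak s,\mathfrak s]=\mathfrak s$. $\square$

**Lemma 5.4.** *If the finite elements $u_1,\dots,u_k\in\mathbb K\setminus\mathbb C$ have distinct $(m+1)$-th powers, then $(\pi_{u_1},\dots,\pi_{u_k}):\mathfrak g\to\mathfrak s^k$ is onto.*

*Proof.* By Lemma 5.3, it suffices to show that the kernels are pairwise distinct. Suppose $\ker\pi_{u_1}=\ker\pi_{u_2}$. Then the two maps differ by an automorphism of $\mathfrak s$, which is inner. By Lemma 4.2(a), $\theta_{u_1}=C\theta_{u_2}C^{-1}$ for a constant matrix $C$. For $Z=Y(u_1)CY(u_2)^{-1}$, this gives
$$dZ=A(u_1)Z\,du_1-ZA(u_2)\,du_2.$$
Lemma 5.1 with $F=\mathbb C(u_2)$, followed by Lemma 5.2, yields $u_1^{m+1}=u_2^{m+1}$. $\square$

### 5.2 Finitely many arguments are affected

Fix $\xi=1+\eta$. Call an argument $u$ of a chart $y$ *exceptional* if $\Theta_\xi\subseteq H_{y,u}$.

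**Lemma 5.5 (Finiteness).** *Every chart has finitely many exceptional arguments. Triangular charts, and charts of dimension less than $m/2$, have none.*

*Proof.* Let $y$ have dimension $n$.

*A counting bound.* Suppose $H_{y,u}$ contains $\Theta_{\phi_1},\dots,\Theta_{\phi_k}$, where the $\phi_j$ have distinct $(m+1)$-th powers. The symmetries for which $v_{y,u}$ has no constant or linear term form a subalgebra $\mathfrak n$ of codimension at most $n+n^2$.

Brackets in $\mathfrak n$ raise the order of vanishing of $v_{y,u}$. Each $\pi_{\phi_j}$ depends on only finitely many coefficients of $v_{y,u}$. So the image of $\mathfrak n$ in $\mathfrak s^k$ is nilpotent. By Lemma 5.4,
$$k\,m^2/4\le n+n^2. \tag{4}$$
If $n<m/2$, then $n\le m/2-1$, and (4) forces $k=0$.

*Triangular charts.* Here $\Phi_j$ depends only on $c_1,\dots,c_j$ and is affine in $c_j$. By (2) and induction on $j$, the $j$-th component of $v_{y,u}$ has the same form. Such vector fields form a solvable Lie algebra. Hence $\pi_\xi$ cannot factor through $v_{y,u}$, and $u$ is not exceptional.

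*The general case.* Let $u$ be exceptional. By Lemma 5.1, $\xi$ and $Y(\xi)$ are algebraic over $L_{y,u}$. Let $P_u\in L_y[T]$ correspond to the minimal polynomial of $\xi$.

Suppose exceptional arguments $u_1,\dots,u_r$ give distinct polynomials. Choose an argument $u_0$ whose standard part is not a pole of any of their coefficients. Extend the natural isomorphism $L_{y,u_j}\to L_{y,u_0}$ to an isomorphism $\iota_j$ of algebraic closures inside $\mathbb K$. The elements $\phi_j=\iota_j\xi$ are finite, nonconstant and distinct.

The map $\iota_j$ intertwines $d/du_j$ with $d/du_0$. Therefore $\iota_jY(\xi)=Y(\phi_j)C_j$ with $C_j$ constant, and $\iota_j\theta_\xi=C_j^{-1}\theta_{\phi_j}C_j$. It follows that $\Theta_{\phi_j}\subseteq H_{y,u_0}$. At least $r/(m+1)$ of the $\phi_j$ have distinct $(m+1)$-th powers, so (4) bounds $r$.

Thus only finitely many polynomials $P$ occur. Fix one and clear denominators, so that $P(t,T)$ is holomorphic for $t$ near $B$. It is irreducible over $L_y$ and is not a multiple of $T-1$, so $P(t,1)\not\equiv0$. A solution $u$ of $P(u,1+\eta)=0$ therefore has one of finitely many standard parts in $B$. By Weierstrass preparation, each standard part admits finitely many solutions. $\square$

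**Lemma 5.6.** *For each $z\in\mathbb C^m$, there is a symmetry $D_0$ such that:*

1. *$v_{y,u}(D_0)=0$ whenever $u$ is not exceptional for $y$;*
2. *$\widetilde\pi_u(D_0)=0$ whenever $u^{m+1}\ne\xi^{m+1}$;*
3. *$\widetilde\pi_\xi(D_0)\,w=(z,0,0)$.*

*Proof.* Let $U$ be the sum of the spaces $H_{y,u}$ in condition 1 and the spaces $\widetilde\Theta_u$ in condition 2.

The annihilator of each summand is an ideal on which $\pi_\xi$ is nonzero. For condition 1, this follows from Lemma 4.2. For condition 2, Lemma 5.4 gives $\pi_\xi(\ker\pi_u)=\mathfrak s$, while $\ker\pi_u/\ker\widetilde\pi_u$ is solvable.

By Lemma 5.3, $\Theta_\xi$ meets every finite subsum trivially. Hence $\Theta_\xi\cap U=0$. By Lemma 4.2(a), the ideal $\mathfrak a$ of symmetries vanishing on $U$ satisfies $\pi_\xi(\mathfrak a)=\mathfrak s$.

It remains to arrange condition 3. Let $\chi=de^\xi/e^\xi-d\xi$, the last diagonal entry of $\widetilde\theta_\xi$, and let $\mathfrak g'$ be its annihilator. The exponential is triangular, so $\mathfrak a\subseteq\mathfrak g'$. For $D\in\mathfrak g'$, write $\widetilde\pi_\xi(D)w=(\tau(D),0,0)$. Then
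$$(\pi_\xi,\tau):\mathfrak g'\to\mathfrak s\ltimes\mathbb C^m$$
is a homomorphism whose first component is onto.

Suppose this homomorphism is not onto. By irreducibility, its image meets $\mathbb C^m$ trivially. Whitehead's lemma, $H^1(\mathfrak s,\mathbb C^m)=0$, then gives $z_0\in\mathbb C^m$ with $\tau(D)=\pi_\xi(D)z_0$ on $\mathfrak g'$. With $w'=w-(z_0,0,0)$, all entries of $\widetilde\theta_\xi w'$ are therefore multiples of $\chi$. So the first entry of $\widetilde Yw'$ is algebraic over $\mathbb C(x,e^x)$. It solves
$$f^{(m)}=xf+1-e^{-1/(m+1)}e^x.$$

Averaging its conjugates gives a solution in $\mathbb C(x,e^x)$. Expand that solution as a formal Laurent series in $e^x$. Its constant coefficient $r\in\mathbb C(x)$ satisfies $r^{(m)}=xr+1$. Pole orders show that $r$ is a polynomial, and degrees then give a contradiction.

So the homomorphism is onto. The image of $\mathfrak a$ is then an ideal of $\mathfrak s\ltimes\mathbb C^m$ projecting onto $\mathfrak s$. Such an ideal contains $\mathfrak s\,\mathbb C^m=\mathbb C^m$. Choose $D_0\in\mathfrak a$ with $\tau(D_0)=z$. $\square$

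The next lemma removes the dependence on the particular argument $u$.

**Lemma 5.7 (Averaging).** *For $D_0$ as in Lemma 5.6, there is a sparse symmetry $D$ with*
$$v_{y,b}(D)=\sum_{u'}\operatorname{val}(u'-b)\;v_{y,u'}(D_0), \tag{5}$$
*where $u'$ ranges over the arguments of $y$ with standard part $b$.*

*Proof.* By Lemma 5.5, each chart contributes only finitely many nonzero terms over all $b$. For $\omega\in H_y$, write $\omega^u$ for its evaluation at $u$. By Lemma 4.2(a), it suffices to show that
$$\lambda(\omega^u)=\sum_{\operatorname{st}u'=\operatorname{st}u}\operatorname{val}(u'-\operatorname{st}u)\;\omega^{u'}(D_0)$$
defines a linear functional on $H$.

Suppose $\sum_j\omega_j^{u_j}=0$. For a suitable root $\zeta=\eta^{1/\ell}$, write $u_j=f_j(\zeta)$ with $f_j$ a convergent power series. Let $b_j=f_j(0)$, and let $k_j\ge1$ be the order of $f_j-b_j$.

For every nonzero infinitesimal $s\in\mathbb K$, the substitution $\zeta\mapsto s$ embeds the field of convergent Laurent series in $\mathbb K$. Hence $\sum_j\omega_j^{f_j(s)}=0$. Evaluate this at $D_0$, multiply by $\operatorname{val}s$, and sum over all $s$.

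Each argument $u'$ with standard part $b_j$ equals $f_j(s)$ for exactly $k_j$ values of $s$. All of them have valuation $\operatorname{val}(u'-b_j)/k_j$. So the sum is finite, and it gives $\sum_j\lambda(\omega_j^{u_j})=0$. $\square$

### 5.3 Incompleteness

Let $e_m$ be the right side of $\psi_m$ minus its left side. By (3), its value in $M_D$ is
$$\varepsilon\,\delta_m(D)+O(\varepsilon^2),$$
where $\delta_m$ is linear in $D$. The same formula defines $\delta_m$ as a $\mathbb C$-linear functional on all sparse symmetries.

*Proof of Theorem 1.1.* Choose $z$ so that $Y(1)z$ has first entry $1$. Take $D_0$ and $D$ from Lemmas 5.6 and 5.7.

By Lemma 5.5 and (5), $v_{y,b}(D)=0$ for all triangular charts and all charts of dimension less than $m/2$. In particular, the numbers $I(1)$ and $w_k$ are not perturbed.

By (5) and condition 2 of Lemma 5.6, $\widetilde\pi_u(D)=0$ when $\operatorname{st}u=0$. The only $u'$ with standard part $1$ and $(u')^{m+1}=\xi^{m+1}$ is $\xi$, and $\operatorname{val}(\xi-1)=1$. So $\widetilde\pi_u(D)=\widetilde\pi_\xi(D_0)$ when $\operatorname{st}u=1$. By (3), $\delta_m(D)$ is the first entry of
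$$-\widetilde Y(1)\,\widetilde\pi_\xi(D_0)\,w=-\big(Y(1)z,\,0,\,0\big).$$
Thus $\delta_m(D)=-1$.

Let $D_m$ be the real part of $D$. Since $\delta_m$ is real on real symmetries, $\delta_m(D_m)=-1$. By Theorem 4.6, $M_{D_m}$ is an o-minimal model of $\mathsf{DC}$ satisfying claim 3. In this model $e_m=-\varepsilon+O(\varepsilon^2)\ne0$, which proves claim 1.

The fields $v_{y,b}(D_m)$ also vanish for triangular charts and charts of dimension less than $m/2$. These charts therefore have their usual $T_{\rm an}$-interpretation. Since $\mathbb R\prec M$, claim 2 follows. $\square$

Corollary 1.2 follows by taking $m>2n$.

*Proof of Corollary 1.3.* The charts in $\psi_2$ have dimension at most $5$, so $\delta_2(D_{12})=0$. For $r\in\mathbb R$, the symmetry $D_2+rD_{12}$ is real and sparse. In its perturbation, $e_2$ is a nonzero infinitesimal, and
$$\operatorname{st}(e_{12}/e_2)=r-\delta_{12}(D_2).$$
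Comparing this ratio with rationals distinguishes the theories for different $r$. Each theory asserts $0<|e_2|<1/k$ for every $k\ge 1$, so it has no Archimedean model. $\square$

## 6 Conclusion

The axioms that capture the real field, and conditionally the exponential field, do not capture the differentially-defined functions. The failure already occurs for variable-free equations. It persists under o-minimality, complex time, and arbitrary true axioms about IVPs of bounded dimension. For these axiomatizations, the completeness obtained in [17] for strict inequalities cannot be extended to equations.

This article does not show that the bounded theory of $\mathbb R_D$ is undecidable, or that full dL is incomplete for it. The logic dL can reason about unbounded time and about families of solutions, and the ordinary proof of $\psi_m$ uses such a family. Theorem 1.1 shows that first-order reasoning about individual solutions on compact domains cannot replace that step. Whether some computable axiomatization is exactly complete remains open.

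## Appendix A: Proofs

*Proof of Lemma 4.5.* Put $V=v_{y,u}\cdot\partial_c$ and $f_{kj}=(\partial_t^kV^j\Phi)(u,c)$. Then
$$Df_{kj}=f_{k+1,j}\,Du+f_{k,j+1}.$$
For $j=0$, this follows from (2), since $\partial_t^k\Phi$ is a polynomial in $\Phi$. The general case follows because $V$ commutes with $D$.

With a new variable $\tau$, consider the formal series
$$R=\Phi\big(e^{\varepsilon D}u+\tau,\ e^{\varepsilon v_{y,u}}(c)\big)=\sum_{k,j}\frac{(e^{\varepsilon D}u-u+\tau)^k\,\varepsilon^j}{k!\,j!}\,f_{kj}.$$
We have $(\partial_\varepsilon-D)(e^{\varepsilon D}u-u+\tau)=Du$. Termwise differentiation therefore gives $\partial_\varepsilon R=DR$. Hence $R=e^{\varepsilon D}\Phi(u+\tau,c)$. Substitute $\sigma\nu$ for $\tau$ and the given value for $c$. All series converge $\varepsilon$-adically. $\square$

*Proof of Lemma 5.2.* Put $Z=Y(u_1)CY(u_2)^{-1}$. The elements $u_1,u_2$ and the entries of $Z$ generate the function field of a compact Riemann surface $\Sigma$. Write $x_1,x_2$ for the functions corresponding to $u_1,u_2$. The Puiseux series converge, so
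$$Y(x_1)\,C=Z\,Y(x_2)$$
holds on an open subset of $\Sigma$. Since $Y$ is entire, it holds everywhere off the poles of $x_1$ and $x_2$. In particular, $Z$ is holomorphic there.

Fix a pole of $x_1$ or $x_2$, and approach it along a ray in a local coordinate. Write $Y(x_l)=\Lambda_lF_le^{Q_l}C_l$ as in Fact 3.2(b). If $x_l$ is finite at the point, take $\Lambda_l=\mathrm{Id}$ and $Q_l=0$. The matrix
$$E=e^{Q_1}\,C_1CC_2^{-1}\,e^{-Q_2}=F_1^{-1}\Lambda_1^{-1}Z\Lambda_2F_2$$
and its inverse grow at most polynomially along the ray.

Their entries are constant multiples of $e^{\pm q}$, where $q$ is a diagonal entry of $Q_1$ minus a diagonal entry of $Q_2$. Each $q$ is a convergent Puiseux series in the local coordinate. Choose the ray so that every unbounded $q$ has real part tending to $\pm\infty$ at a power rate. Polynomial growth then forces both $E$ and $E^{-1}$ to be bounded.

Some entry of $E$ thus fails to tend to zero, so some $q$ is bounded. It follows that $x_1$ and $x_2$ both have a pole at the point, of the same order. Boundedness of $E$ now gives, along the ray,
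$$Z_{jk}=O\big(|x_1|^{(j-k)/m}\big).$$

Consequently, the meromorphic function $Z_{jk}$ has no pole on $\Sigma$ when $j\le k$, and it also has a zero when $j<k$. So $Z$ is lower triangular with constant nonzero diagonal.

The first two rows now show that, for every solution $f$ of $f^{(m)}=xf$, there is a solution $g$ with
$$g(x_1)=Z_{00}f(x_2),\qquad g'(x_1)=Z_{10}f(x_2)+Z_{11}f'(x_2).$$
Differentiate the first equation and compare it with the second. The values of $f$ and $f'$ at a point are arbitrary, so $dx_2/dx_1=Z_{11}/Z_{00}$. Thus $x_2=\alpha x_1+\beta$ with constants $\alpha,\beta$. Since $f(\alpha x+\beta)$ is again a solution, $\alpha^m(\alpha x+\beta)=x$. Therefore $\beta=0$ and $\alpha^{m+1}=1$. $\square$
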